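# A short proof of the PBW criterion for deformed quantum wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minets characterized the TIC algebras that have a PBW basis in terms of the associative and quantum Yang–Baxter expressions. His proof rests on the basis theorem of Lai, Nakano and Xiang. We give a short direct proof that uses no earlier basis theorem and no diamond lemma. It covers the localized statement and algebras in symmetric tensor categories.

## 1. Introduction

**Previous results.** Lai, Nakano and Xiang [LNX] showed that a quantum wreath product with undeformed braid relations has a PBW basis if and only if nine families of identities hold. Their proof is a simultaneous induction on six statements, the "grand loop".

Minets [M, Theorem 4.8, Proposition 4.11, Corollary 4.12] obtained a much simpler criterion for *TIC algebras*, in which the cubic braid relation may be deformed. He changes generators and then applies an extension of the theorem of [LNX] to tensor categories. For that extension he sketches how to adapt the grand loop [M, Theorem 2.10]. I know of no other proof of his criterion.

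Over a commutative coefficient algebra there is also Elias's diamond lemma [El], which rests on Manin–Schechtman theory. Particular families, such as quiver Hecke algebras and superalgebras, have been treated through explicit realizations [Ro, KKT].

**What is new.** We prove Minets's criterion in full without these tools. Linear independence comes from a module given by a closed formula. The main point is that, if $N$ is the difference of the two sides of a braid relation between operators $T_i$ and $T_j$, a one-line identity shows that $\ker N$ is stable under $T_i$ and $T_j$. So the relation needs checking only at the shortest element of each coset of $\langle s_i,s_j\rangle$, where no parameter appears.

Localization also needs no separate argument: it always suffices to invert one element, which is central in the whole algebra. The only substantial outside result we use is Tits's word theorem, and only for spanning. As a by-product, the invariance hypothesis on $r$ can be removed (§5).

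**Credit for ideas.** The intertwiners $H_i-r_i$ are classical for affine Hecke algebras [Lu]. Their use here, and the use of a central element $c$ to kill lower terms, follow [M]. Steps 2 and 3 below streamline that part of his argument. Constructing the regular representation directly goes back to [Bo]. For ordinary Hecke algebras, reduction to rank-two cosets is a familiar device; compare the constructions in [Er, Ca]. Identity (5) is standard in the theory of Ore extensions, and our signs are the usual exterior-algebra signs.

## 2. Statement

Let $F$ be a flat algebra over a commutative ring $\Bbbk$, for instance any algebra over a field, and let $\epsilon=1$. In a tensor category, $\epsilon$ becomes a scalar with $\epsilon^2=1$. We carry it through the proof, and §4 shows that the same proof then applies.

Fix the following data:

- commuting automorphisms $\phi,\psi$ of $F$, and $\sigma(f\otimes g)=\phi(g)\otimes\psi(f)$;
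- a central element $c\in F$, fixed by $\phi$ and $\psi$, such that $c\otimes1-1\otimes c$ is not a zero divisor;
- a linear map $\rho$ on $F^{\otimes2}$ with $\rho(ab)=\sigma(a)\rho(b)+\rho(a)b$;
- parameters $S,R\in F^{\otimes2}$ and $C,\overline C,D,\overline D,E\in F^{\otimes3}$.

For $x\in F^{\otimes m}$, write $x_i$ for $x$ placed in factors $i,\dots,i+m-1$ of a longer tensor power. The maps $\sigma_i,\rho_i$ act in factors $i,i+1$. Let $\mathcal H$ be generated by $A=F^{\otimes n}$ and $H_1,\dots,H_{n-1}$, subject to

$$H_ia=\sigma_i(a)H_i+\rho_i(a)\qquad(a\in A),\tag{1}$$

$$H_i^2=S_iH_i+R_i,\tag{2}$$

$$H_iH_j=\epsilon H_jH_i\qquad(|i-j|>1),\tag{3}$$

$$H_jH_iH_j=H_iH_jH_i+C_iH_iH_j+\overline C_iH_jH_i+D_iH_i+\overline D_iH_j+E_i\qquad(j=i+1).\tag{4}$$

Choose a reduced word for each $w\in\mathfrak S_n$, and let $H_w$ be the corresponding product. We say that $\mathcal H$ *has a PBW basis* if the $H_w$ form a basis of $\mathcal H$ as a left $A$-module.

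We have $\sigma_i(c_j)=c_{s_i(j)}$. By flatness, $\delta_m=\prod_{j\ne l}(c_j-c_l)\in F^{\otimes m}$ is a non-zero-divisor. It is central and fixed by each $\sigma_i$. Hence the $\sigma_i$ extend to
$$K_m=F^{\otimes m}[\delta_m^{-1}]\supseteq F^{\otimes m}.$$
The map $x\mapsto x_i$ is injective on $F^{\otimes m}$, since multiplying adjacent factors gives a left inverse. It therefore extends to an embedding $K_m\to K_n$. Write $K=K_n$ and $\delta=\delta_n$, and define in $K_2$
$$r=(c_1-c_2)^{-1}\rho(c_1),\qquad \gamma=R+\sigma(r)r.$$
Expanding both sides of $\rho_i(c_ia)=\rho_i(ac_i)$ gives
$$\rho_i(a)=r_ia-\sigma_i(a)r_i\qquad(a\in A).\tag{5}$$
Finally, define in $K_3$ the Yang–Baxter expressions
$$
\begin{aligned}
Y&=r_1r_2+\sigma_1(r_2r_1)-r_2\sigma_1(r_2),\\
\overline Y&=r_2r_1+\sigma_2(r_1r_2)-r_1\sigma_2(r_1),\\
B&=r_1\sigma_2(r_1)r_2-r_2\sigma_1(r_2)r_1+\sigma_2(r_1)R_2-\sigma_1(r_2)R_1.
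\end{aligned}
$$

**Theorem (Minets).** *Assume $(\phi\otimes\phi)(r)=(\psi\otimes\psi)(r)=r$. For $n\ge3$, the algebra $\mathcal H$ has a PBW basis if and only if*
$$S=r+\sigma(r),\qquad C=\overline C=0,\qquad D=-Y,\qquad\overline D=\overline Y,\qquad E=B,\tag{P}$$
*and*
$$
\begin{gathered}
\gamma a=\sigma^2(a)\gamma\quad(a\in F^{\otimes2}),\qquad\sigma(\gamma)=\gamma,\\
\sigma_1\sigma_2(\gamma_1)=\gamma_2,\qquad\sigma_2\sigma_1(\gamma_2)=\gamma_1.
\end{gathered}\tag{G}
$$
*For $n=2$ the same holds with the conditions on three tensor factors omitted.*

**Corollary.** *Fix $\rho$ as in the theorem, $R$, and $n\ge3$. The remaining parameters can be chosen so that $\mathcal H$ has a PBW basis if and only if (G) holds, $r+\sigma(r)\in F^{\otimes2}$, and $Y,\overline Y,B\in F^{\otimes3}$. The choice is then unique and is given by (P).*

The corollary is immediate from the theorem. Its membership conditions are automatic when $r\in F^{\otimes2}$.

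In [M] one starts from $\rho(a)=\tilde ra-\sigma(a)\tilde r$, where $\tilde r$ lies in $F^{\otimes2}$ or in a localization at central non-zero-divisors. Then $\rho(c_1)=(c_1-c_2)\tilde r$. The $\delta_m$ remain non-zero-divisors in such localizations, so inverting them does not affect the validity of any identity, and it makes $\tilde r=r$. Thus the statements above include both the unlocalized and the localized results of [M].

## 3. Proof

We first record three direct consequences of the definitions.

The $\sigma_i$ satisfy the braid relations: distant ones commute, and both $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ send $f\otimes g\otimes h$ to $\phi^2(h)\otimes\phi\psi(g)\otimes\psi^2(f)$.

For $x\in K_2$ we have $\sigma_1\sigma_2(x_1)=((\psi\otimes\psi)x)_2$ and $\sigma_2\sigma_1(x_2)=((\phi\otimes\phi)x)_1$. Hence
$$\sigma_i\sigma_j(r_i)=r_j\qquad(|i-j|=1).\tag{6}$$

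Distant indices involve disjoint tensor factors, so
$$\sigma_i(r_j)=\epsilon r_j,\qquad r_ir_j=\epsilon r_jr_i,\qquad\sigma_i(\gamma_j)=\gamma_j\qquad(|i-j|>1).\tag{7}$$

When $n=2$, ignore everything below that involves two different generators.

### Step 1. The $H_w$ always span

Tits's word theorem [BB, Theorem 3.3.1] says that any two reduced words for a permutation are related by braid moves, and that braid moves turn any non-reduced word into one with two equal adjacent letters.

Let $\mathcal H_{\le l}$ be the left $A$-span of the words of length at most $l$ in the $H_i$. By (1), this is an exhaustive algebra filtration. Modulo $\mathcal H_{\le l-1}$, a braid move multiplies a word of length $l$ by $1$ or $\epsilon$, and a word of length $l$ containing $H_iH_i$ vanishes. By induction, $\mathcal H_{\le l}=\sum_{\ell(w)\le l}AH_w$. Together with (1), this also gives
$$H_wc_j\in c_{w(j)}H_w+\sum_{\ell(u)<\ell(w)}AH_u.\tag{8}$$

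### Step 2. Change of generators

Work in any ring that receives a homomorphism from $K$ and has elements $H_i=T_i+r_i$. By (5), relation (1) is equivalent to
$$T_ia=\sigma_i(a)T_i\qquad(a\in K).\tag{9}$$
Assume this. Then, for all $i,j$,
$$T_iT_j=H_iH_j-r_iH_j-\sigma_i(r_j)T_i.\tag{10}$$
Taking $j=i$, and then $|i-j|>1$ and using (7), we obtain
$$T_i^2-\gamma_i=H_i^2-(r+\sigma(r))_iH_i-R_i,\tag{11}$$
$$T_iT_j-\epsilon T_jT_i=H_iH_j-\epsilon H_jH_i\qquad(|i-j|>1).\tag{12}$$

Suppose in addition that $T_i^2=\gamma_i$ for all $i$, so that $T_iH_i=\sigma_i(r_i)H_i+R_i$. For $|i-j|=1$, equation (6) gives $T_iT_jT_i=T_iT_jH_i-r_jT_iT_j$. Substituting (10),
$$
\begin{aligned}
T_iT_jT_i={}&H_iH_jH_i-r_iH_jH_i-r_jH_iH_j+r_jr_iH_j\\
&+\bigl(r_j\sigma_i(r_j)-\sigma_i(r_jr_i)\bigr)H_i-r_j\sigma_i(r_j)r_i-\sigma_i(r_j)R_i.
\end{aligned}
$$
Interchange $i$ and $j$ and subtract. For $j=i+1$ the result is
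$$T_jT_iT_j-T_iT_jT_i=H_jH_iH_j-H_iH_jH_i+Y_iH_i-\overline Y_iH_j-B_i.\tag{13}$$

### Step 3. Necessity

Suppose $\mathcal H$ has a PBW basis. By (5) we have $\rho_i(\delta)=0$, so $\delta$ is central in $\mathcal H$. Therefore $\mathcal H[\delta^{-1}]$ is a ring with left $K$-basis $\{H_w\}$, and Step 2 applies to it.

**Claim.** *If $U=\sum_{w\ne v}a_wH_w$, with $a_w\in K$, satisfies $Uc_j=c_{v(j)}U$ for all $j$, then $U=0$.*

Otherwise, take $w$ of maximal length with $a_w\ne0$. By (8), $a_w(c_{w(j)}-c_{v(j)})=0$ for all $j$. Since $w\ne v$, one of these differences is invertible, a contradiction.

By (2) and (11),
$$T_1^2-\gamma_1=(S-r-\sigma(r))_1H_1.$$
By (9), the claim applies to this element with $v=1$. So $S=r+\sigma(r)$, and $T_i^2=\gamma_i$ for all $i$. Now (4) and (13) give
$$T_2T_1T_2-T_1T_2T_1=C_1H_1H_2+\overline C_1H_2H_1+(D+Y)_1H_1+(\overline D-\overline Y)_1H_2+(E-B)_1.$$
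The claim applies with $v=s_1s_2s_1$. This proves (P), and also $T_1T_2T_1=T_2T_1T_2$.

Consequently, for $a\in A$ and $\{i,j\}=\{1,2\}$,
$$T_1^2a=\sigma_1^2(a)T_1^2,\qquad T_1T_1^2=T_1^2T_1,\qquad T_iT_jT_i^2=T_j^2T_iT_j.$$
Replace each square by the corresponding $\gamma$ and move it to the left using (9). Comparing the coefficients of $1$, $H_1$ and $H_iH_j$, respectively, gives (G).

### Step 4. Sufficiency

Assume (P) and (G). Placing (G) in the appropriate tensor factors gives
$$\gamma_ia=\sigma_i^2(a)\gamma_i\quad(a\in K),\qquad\sigma_i(\gamma_i)=\gamma_i,\qquad\sigma_i\sigma_j(\gamma_i)=\gamma_j\quad(|i-j|=1).\tag{14}$$

**The module.** Let $V$ be the free left $K$-module with basis $\{e_w:w\in\mathfrak S_n\}$. Define additive operators $T_i$ on $V$ as follows: whenever $\ell(s_iw)>\ell(w)$, put
$$T_i(ae_w)=\eta_{i,w}\,\sigma_i(a)\,e_{s_iw},\qquad T_i(ae_{s_iw})=\eta_{i,w}\,\sigma_i(a)\gamma_i\,e_w.\tag{15}$$
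Here $\eta_{i,w}$ is a power of $\epsilon$ specified below, so it is $1$ for ordinary algebras. Relation (9) is clear. The first two identities of (14) give
$$T_i^2(ae_u)=\sigma_i^2(a)\gamma_ie_u=\gamma_iae_u$$
for every $u\in\mathfrak S_n$. Thus $T_i^2=\gamma_i$.

**The braid relations.** If $|i-j|=1$, put $N=T_iT_jT_i-T_jT_iT_j$. By (14), $T_iT_j\gamma_i=\gamma_jT_iT_j$, so
$$NT_i=T_j^2T_iT_j-T_jT_iT_jT_i=-T_jN.$$
If $|i-j|>1$, put $N=T_iT_j-\epsilon T_jT_i$. By (7), $T_i\gamma_j=\gamma_jT_i$, so
$$NT_j=T_j^2T_i-\epsilon T_jT_iT_j=-\epsilon T_jN.$$
In both cases, interchanging $i$ and $j$ multiplies $N$ by a unit scalar. Hence $\ker N$ is stable under both $T_i$ and $T_j$. It is also a $K$-submodule, because the braid relations for $\sigma_i,\sigma_j$ make $N$ semilinear.

We show that $e_w\in\ker N$ by induction on $\ell(w)$. If $\ell(s_iw)<\ell(w)$, then $e_w$ is a unit multiple of $T_ie_{s_iw}$, which lies in $\ker N$. The same applies to $j$.

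Otherwise $w^{-1}$ is increasing on $\{i,i+1\}$ and on $\{j,j+1\}$. When either monomial of $N$ is applied to $e_w$, every letter then raises the length, so only the first formula of (15) is used. Both monomials therefore give the same basis vector, up to the factors $\eta$. If $\epsilon=1$, this proves $Ne_w=0$.

**The signs** (needed only if $\epsilon\ne1$). Order pairs lexicographically, and let $I(w)=\{(p,q):p<q,\ w(p)>w(q)\}$. If $\ell(s_iw)>\ell(w)$, then $I(s_iw)=I(w)\sqcup\{\pi\}$ with $\pi=(w^{-1}(i),w^{-1}(i+1))$. Set
$$\eta_{i,w}=\epsilon^{\,i+\#\{\pi'\in I(w)\,:\,\pi'<\pi\}}.$$
Suppose an ascending path from $w$ uses letters $i_1,\dots,i_d$ and adds inversions $\pi_1,\dots,\pi_d$. Its total exponent of $\epsilon$ is
$$\sum_a i_a+\sum_a\#\{\pi'\in I(w):\pi'<\pi_a\}+\#\{(a,b):a<b,\ \pi_a<\pi_b\}.$$
Our two paths add the same inversions in opposite orders. So their middle terms agree, and their last terms add up to $\binom d2$, which is odd for $d=2,3$. Their first terms agree for $d=2$ and differ by one for $d=3$. The ratio of the two signs is thus $\epsilon$ for $d=2$ and $1$ for $d=3$. Again $Ne_w=0$.

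**Conclusion.** We have shown that $N=0$ in both cases. By Step 2 and (P), the operators $H_i=T_i+r_i$ satisfy (1)–(4). So $V$ is an $\mathcal H$-module. By (15),
$$H_we_1\in\epsilon^{m_w}e_w+\sum_{\ell(u)<\ell(w)}Ke_u$$
for some integer $m_w$. Since $A\subseteq K$, the $H_w$ are linearly independent over $A$. By Step 1 they form a basis. ∎

## 4. Symmetric tensor categories

We now show that this proof covers the general setting of [M].

Let $\mathcal C$ be a $\Bbbk$-linear strict rigid symmetric monoidal abelian category, with symmetry $\tau$ and $\operatorname{End}(\mathbf 1)=\Bbbk$. Let $F$ be an algebra in its ind-completion, where $\otimes$ is exact and commutes with colimits. Fix an invertible object $L$, called $H$ in [M], and write $L^m=L^{\otimes m}$. Then $\tau_{L,L}$ is a scalar $\epsilon$ with $\epsilon^2=1$.

The data are now morphisms:

- $\sigma=(\phi\otimes\psi)\tau$, $\ \rho:L\otimes F^{\otimes2}\to F^{\otimes2}$, and $c:\mathbf 1\to F$;
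- $H_i,S,C,\overline C$ have source $L$;
- $R,D,\overline D$ have source $L^2$, and $E$ has source $L^3$.

The wreath relation and the Leibniz rule are formed with $\tilde\sigma_i=(\sigma_i\otimes\mathrm{id})\tau:L\otimes A\to A\otimes L$. Having a PBW basis means that the map
$$\Phi:\bigoplus_wA\otimes L^{\ell(w)}\longrightarrow\mathcal H$$
defined by the $H_w$ is an isomorphism.

**Elements.** An *element of $M$ of type $(X,m)$*, where $X\in\mathcal C$ and $m\ge0$, is a morphism $X\otimes L^m\to M$. Put
$$\Gamma M=\bigoplus_{X,m}\operatorname{Hom}(X\otimes L^m,M).$$
For elements $x,y$ of types $(X,l)$ and $(X',m)$, let $x\boxtimes y$ be $x\otimes y$ precomposed with the symmetry exchanging $X'$ and $L^l$. It has type $(X\otimes X',l+m)$. This product is natural and associative, so $\Gamma$ takes algebras and modules to ordinary rings and modules. Naturality of $\tau$ gives the sign rule
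$$\tau\circ(x\boxtimes y)=\epsilon^{lm}\,y\boxtimes x\qquad\text{if }X=\mathbf 1.\tag{16}$$

Let $h=\mathrm{id}_L$, of type $(\mathbf 1,1)$. For $a\in\Gamma A$ of type $(X,m)$, put
$$\sigma_i(a)=\epsilon^m\,\sigma_i\circ a,\qquad\rho_i(a)=\rho_i\circ(h\boxtimes a).$$
By (16), $\tilde\sigma_i\circ(h\boxtimes a)=\sigma_i(a)\boxtimes h$. The factor $\epsilon^m$ is thus the braiding that [M, §3.3] suppresses from the notation, and the theorem is read with this convention.

The Leibniz rule now holds literally in $\Gamma A$, and (1)–(4) hold in $\Gamma\mathcal H$. Exactness of $\otimes$ replaces flatness. The localization $K=\varinjlim(A\xrightarrow{\delta}A\xrightarrow{\delta}\cdots)$ satisfies $\Gamma K=(\Gamma A)[\delta^{-1}]$, because objects of $\mathcal C$ are compact.

The signs cancel in (6) and in the braid relations for the $\sigma_i$. Equation (7) follows from the definition of $\sigma_i(a)$ and from (16), since $r$ and $\gamma$ have types $(\mathbf 1,1)$ and $(\mathbf 1,2)$. The conditions (G) are equalities of morphisms, so tensoring with the remaining factors gives (14).

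Hence the computations of §3 apply to $\Gamma A$, $\Gamma K$, and the subring of $\Gamma\mathcal H$ generated by $\Gamma A$ and the $H_i$. Two translations remain.

**(a) $\Phi$ is an isomorphism if and only if the $H_w$ are independent over $\Gamma A$.** The object $\mathcal H$ is the sum of the images of the maps $A\otimes L^l\to\mathcal H$ defined by words. By Step 1 each of these factors through $\Phi$, so $\Phi$ is epic.

Put $e_w=1\boxtimes h^{\boxtimes\ell(w)}$ in the $w$-th summand. Then $ae_w=a\otimes\mathrm{id}$ and $\Phi\circ(ae_w)=aH_w$. Since $-\otimes L$ is an equivalence, the $e_w$ are independent over $\Gamma A$, and every element of type $(X,m)$ with $m=\binom n2$ is a combination of them. Every object of $\mathcal C$ is isomorphic to some $X\otimes L^m$, and these objects detect kernels. So $\Phi$ is monic exactly when the $H_w$ are independent.

**(b) The module of Step 4 exists in the category.** Take $V=\bigoplus_wK\otimes L^{\ell(w)}$, with $e_w$ as in (a). Define $T_i:L\otimes V\to V$ on the $w$-th summand by first applying
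$$\tilde\sigma_i\otimes\mathrm{id}:L\otimes K\otimes L^{\ell(w)}\to K\otimes L^{\ell(w)+1}.$$
If $\ell(s_iw)<\ell(w)$, next apply $\gamma_i:L^2\to K$ to the first two copies of $L$ and multiply in $K$. In either case, map the result to the summand $s_iw$ with the sign from (15).

The operator $v\mapsto T_i\circ(h\boxtimes v)$ acts on the free module $\bigoplus_w(\Gamma K)e_w$ by exactly (15). The required module relations are equalities of morphisms $L\otimes A\otimes V\to V$ or $L^d\otimes V\to V$. Step 4 proves them after composition with all elements $h\boxtimes a\boxtimes be_w$, respectively $h^{\boxtimes d}\boxtimes be_w$. These families are jointly epic, since $A$ and $K$ are filtered colimits of objects of $\mathcal C$. So $V$ is an $\mathcal H$-module.

Necessity now follows from (a) and Step 3. Sufficiency follows from (b), Step 4 and (a). ∎

## 5. Two remarks

**Hypotheses that can be dropped.** We never used that $c_1+c_2$ is a non-zero-divisor, which [M, Definition 4.4] assumes. Innerness of $\rho$ is automatic after localization, by (5).

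The invariance of $r$ was used only through (6), to derive (13). Without it, put $r_2'=\sigma_1\sigma_2(r_1)$ and $r_1'=\sigma_2\sigma_1(r_2)$. For $\{i,j\}=\{1,2\}$, Step 2 then starts from $T_iT_jT_i=T_iT_jH_i-r_j'T_iT_j$, and the rest of the argument is the same. So the theorem holds for every $\sigma$-derivation $\rho$, with the same conditions on $S$ and $\gamma$, and with
$$
\begin{aligned}
C&=r_2-r_2',\qquad\overline C=r_1'-r_1,\\
D&=r_2'\sigma_1(r_2)-\sigma_1(r_2r_1)-r_1'r_2,\\
\overline D&=r_2'r_1+\sigma_2(r_1r_2)-r_1'\sigma_2(r_1),\\
E&=r_1'\sigma_2(r_1)r_2-r_2'\sigma_1(r_2)r_1+\sigma_2(r_1)R_2-\sigma_1(r_2)R_1.
\end{aligned}
$$

**The summary in the introduction of [M].** Our conditions are those of [M, Theorem 4.8]. The summary in the introduction of [M] prints $\gamma=R-\sigma(r)r$, which is a sign misprint, and omits the last two conditions of (G).

Those two conditions say that $\psi\otimes\psi$ and $\phi\otimes\phi$ fix $\gamma$. If $\phi$ or $\psi$ is the identity, they follow from $\sigma(\gamma)=\gamma$, because $\sigma^2=\phi\psi\otimes\phi\psi$. In general they cannot be omitted. Take $F=\mathbb Q[c,y]$, let $\phi=\psi$ fix $c$ and negate $y$, and set $\rho=0$ and $R=y_1-y_2$. Then $\gamma=R$ satisfies the first two conditions of (G), but $\sigma_1\sigma_2(\gamma_1)=-\gamma_2\ne\gamma_2$.
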